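\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={5.8in,8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vd}{V^{\downarrow}}

\begin{document}

\title{A short proof of survival in first passage percolation with conversion on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In first passage percolation with conversion, type 1 spreads to vacant sites at rate $1$ and turns into type 2 at rate $\rho$, while type 2 spreads to all sites at rate $\lambda$. Finn and Stauffer proved by renormalisation that on the regular tree of degree $d\geq3$, type 1 can survive for some $\lambda>1$ if $\rho$ is small. We give a short, self-contained proof, in which conversions enter only as an additive error in the Galton--Watson extinction recursion. The same argument covers the optimal range $\lambda<2d-3+2\sqrt{(d-1)(d-2)}$.
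\end{abstract}

\section{Introduction}

The following competition model was introduced by Finn and Stauffer \cite{FS}. Every site of a rooted graph is vacant, of type 1 or of type 2. Initially the root has type 1 and nothing else is occupied. A site of type 1 passes its type to each vacant neighbour at rate $1$, and converts to type 2 at rate $\rho>0$. A site of type 2 keeps its type forever and passes it to each neighbour, vacant or not, at rate $\lambda>0$. Type 1 \emph{survives} if it is present at every time, and \emph{dies out} otherwise.

On a tree, type 1 can hope to outrun a faster opponent by following unusually favourable paths. The difficulty is that it also enters the branches hanging off these paths, where it converts and sends type 2 back. Whether a path is usable therefore depends on infinite subtrees, and these subtrees overlap. The point of this note is that the dependence need not be removed. One union bound per step of a recursion absorbs it.

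\subsection{Our results}

As in \cite{FS}, the $d$-ary tree $\mathbb{T}_d$ is the infinite tree in which every site has degree $d$. We give a new proof of the main theorem of that paper.

\begin{theorem}[Finn and Stauffer {\cite[Theorem 1.1]{FS}}]
\label{thm:main}
For every $d\geq3$ there is $\lambda_0>1$ such that, for $\lambda\in(0,\lambda_0)$ and all sufficiently small $\rho$, type 1 survives on $\mathbb{T}_d$ with positive probability.
\end{theorem}

The proof gives $\lambda_0=2$ for every $d\geq 3$, with a bound on $\rho$ that does not depend on $\lambda$. Changing one parameter gives the best possible range of $\lambda$. Let
$$
\lambda_c=2d-3+2\sqrt{(d-1)(d-2)}
$$
be the larger root of $(1+\lambda)^2=4(d-1)\lambda$.

\begin{theorem}
\label{thm:sharp}
Let $d\geq3$. If $\lambda<\lambda_c$, then type 1 survives on $\mathbb{T}_d$ with positive probability for all sufficiently small $\rho$. If $\lambda\geq\lambda_c$, then it dies out almost surely for every $\rho>0$.
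\end{theorem}

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{FS}. It makes boxes of depth $k^7+k^2$ independently good, for large $k$. Fast paths, called highways, are found in sub-boxes of depth $k$ through the concentration theorem of Addario-Berry and Reed \cite{ABR}. They are insulated from the outside of the box by rare paths of length $k^2$, called spines, and by a large deviation bound on the upward spread of type 2. We keep two ideas from \cite{FS}: comparing the two types along path segments of a fixed length, and tracing type 2 back to a progenitor. We need no nested scales, spines or branching random walk estimates, and no bound on the upward spread.

Without conversion, and with type 2 present from the start, one obtains the escape model of Kordzakhia \cite{K}, who showed that its critical value is $\lambda_c$. Bordenave \cite{B} treated Galton--Watson trees and the critical case. Durrett, Junge and Tang \cite{DJT} gave a short proof on regular trees, using a first moment for extinction and a branching process embedded at every $k$th level for survival. Such embeddings are classical; see Kingman \cite{Ki}. We use both devices, and the extinction half of Theorem~\ref{thm:sharp} is essentially the known argument for the escape model.

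Bailey et al.\ \cite{Ba} study a model with conversion in which type 2 cannot enter vacant sites. They prove survival when type 1 is sufficiently faster than type 2. To obtain monotonicity in the conversion rate on trees, they consider the least time needed to descend from a site, convert and return. Our definition of a quiet site uses this quantity with the return trip left out. Finally, bounding the iterates of a recursion by a point that it maps downwards is a standard way to find subtrees in tree percolation; see Chayes, Chayes and Durrett \cite{CCD}. Our contribution is to reduce the model with conversion to such a recursion.

\subsection{Overview of paper}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:survival} proves Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}
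\label{sec:prelim}

\subsection{Construction of the model}

Let $\sigma$ be the root of $\mathbb{T}_d$, and let $\Vd(x)$ be the subtree formed by $x$ and all its descendants. We use the construction of \cite{FS}, which is driven by independent exponential clocks:
\begin{itemize}
\item a conversion time $\mathcal{I}_x$ of rate $\rho$ for each site $x$;
\item a passage time $t_1(x,y)$ of rate $1$ for each edge $xy$;
\item a passage time $t_2(x,y)$ of rate $\lambda$ for each directed edge $(x,y)$.
\end{itemize}
Suppose $x$ receives type $i$ at time $s$. It passes this type to a neighbour $y$ at time $s+t_i(x,y)$ if the rules of the model allow it at that moment. If $i=1$, then $x$ converts at time $s+\mathcal{I}_x$, unless it already has type 2. Write $\tau_2(x)$ for the time at which $x$ receives type 2.

\subsection{First passage percolation}

Let $T_i(x\to y)$ be the sum of the clocks $t_i$ along the path from $x$ to $y$, and put $S(x)=T_1(\sigma\to x)$. A site has at most $d^n$ descendants at distance $n$, so
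\begin{equation}
\label{eq:sum}
\sum_{z\in\Vd(x)}\EE\big[e^{-dT_1(x\to z)}\big]\leq\sum_{n\geq0}\Big(\frac{d}{d+1}\Big)^n=d+1.
\end{equation}
In particular, almost surely the set $\{z:S(z)\leq t\}$ is finite for every $t$. The same applies to the exponential passage times $\min\{t_1,t_2\}$, so the process makes finitely many changes in any bounded time interval. We work on this event throughout.

Type 1 can enter a site only from its parent, so it can reach $x$ only at time $S(x)$. Next, follow the transmissions of type 2 backwards from a site $y$. This traces a self-avoiding path ending at a site $z$ that converted, called the \emph{progenitor} of $y$. Hence
\begin{equation}
\label{eq:prog}
\tau_2(y)=S(z)+\mathcal{I}_z+T_2(z\to y).
\end{equation}

Lastly, for sites $x,y$ at distance $k$, set
\begin{equation}
\label{eq:pk}
p_k(\lambda)=\PP\big(T_1(x\to y)\leq T_2(x\to y)\big)
=\PP\Big(\mathrm{Bin}\big(2k-1,\tfrac{1}{1+\lambda}\big)\geq k\Big).
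\end{equation}
To see the second equality, take independent Poisson processes of rates $1$ and $\lambda$. The former reaches $k$ points first exactly when it owns at least $k$ of the first $2k-1$ points of their union.

\section{Survival on the $d$-ary tree}
\label{sec:survival}

\subsection{Roadmap of the proof}

We prove the following criterion.

\begin{proposition}
\label{prop:crit}
Suppose that $(d-1)^kp_k(\lambda_0)>1$ for some $k\geq1$ and $\lambda_0>0$. Then there is $\rho_0>0$ such that type 1 survives with positive probability whenever $\lambda\leq\lambda_0$ and $\rho\leq\rho_0$.
\end{proposition}

Fix such $k$ and $\lambda_0$. For Theorem~\ref{thm:main} the reader may take $k=\lambda_0=2$. The segments of length $k$ on which type 1 beats type 2, and takes time at most a large constant $K$, form a supercritical branching process. When $\rho$ is small, this process still has an infinite line with positive probability after we delete every site below which a conversion could occur within time $2K$ of its occupation. Along such a line, type 1 keeps a lead of $K$ forever.

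\subsection{Percolating structure}

\begin{definition}[Successor]
Given $K>0$, a site $y\in\Vd(x)$ at distance $k$ from $x$ is a \emph{successor} of $x$ if
$$
T_1(x\to y)\leq\min\{K,\,T_2(x\to y)\}.
$$
Let $N(x)$ be the number of successors of $x$.
\end{definition}

\begin{lemma}
\label{lem:succ}
There are $K,\varepsilon>0$ and $q\in(0,1)$ such that $\EE[q^{N(x)}]\leq q-\varepsilon$ for every site $x$ and every $\lambda\leq\lambda_0$.
\end{lemma}

\begin{proof}
First let $\lambda=\lambda_0$ and $x\neq\sigma$. As $K\to\infty$, the mean of $N(x)$ tends to $(d-1)^kp_k(\lambda_0)$, so we may fix $K$ for which it exceeds $1$. The polynomial $f(s)=\EE[s^{N(x)}]$ then has $f(1)=1$ and $f'(1)>1$. Hence $\varepsilon=q-f(q)$ is positive for some $q\in(0,1)$. Lowering $\lambda$ scales up the clocks $t_2$, and taking $x=\sigma$ adds a branch. Neither change can decrease $N(x)$.
\end{proof}

We fix these values of $K$, $\varepsilon$ and $q$, and set $\rho_0=\frac{\varepsilon}{2}e^{-2dK}$. For the rest of this section, $\lambda\leq\lambda_0$ and $\rho\leq\rho_0$.

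\subsection{Controlling conversions}

\begin{definition}[Quiet site]
A site $x$ is \emph{quiet} if $T_1(x\to z)+\mathcal{I}_z>2K$ for every $z\in\Vd(x)$.
\end{definition}

\begin{lemma}
\label{lem:quiet}
Each site is quiet with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
By a union bound, Markov's inequality and \eqref{eq:sum},
\[
\PP(x\text{ is not quiet})\leq e^{2dK}\sum_{z\in\Vd(x)}\EE\big[e^{-d(T_1(x\to z)+\mathcal{I}_z)}\big]
\leq e^{2dK}(d+1)\frac{\rho}{\rho+d}\leq\varepsilon.\qedhere
\]
\end{proof}

\subsection{Chains}

A \emph{chain} is a finite or infinite sequence $x_0,x_1,\ldots$ of quiet sites in which each $x_{i+1}$ is a successor of $x_i$. Whether $x$ is quiet depends on its whole subtree, and so is correlated with the chains that start below $x$. The next proof makes no use of the joint law of these events.

\begin{lemma}
\label{lem:chain}
With probability at least $1-q$, an infinite chain starts at $\sigma$.
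\end{lemma}

\begin{proof}
Let $F_n(x)$ be the event that no chain of $n$ sites starts at $x$. It is determined by the clocks of the sites and edges inside $\Vd(x)$. We show by induction on $n$ that $\PP(F_n(x))\leq q$ for all $x$. The case $n=1$ follows from Lemma~\ref{lem:quiet}, as $\varepsilon\leq q$. For the inductive step, write
$$
F_{n+1}(x)=\{x\text{ is not quiet}\}\cup\{F_n(y)\text{ occurs for every successor }y\text{ of }x\}.
$$
The set of successors of $x$ is determined by the edges in the first $k$ levels below $x$. The subtrees $\Vd(y)$, for $y$ lying $k$ levels below $x$, are disjoint and contain none of these edges. So, given the set of successors, the second event has probability at most $q^{N(x)}$. Lemmas~\ref{lem:succ} and~\ref{lem:quiet} now give
$$
\PP(F_{n+1}(x))\leq\varepsilon+\EE\big[q^{N(x)}\big]\leq q.
$$

The events $F_n(\sigma)$ increase with $n$, so with probability at least $1-q$ there are chains of every length from $\sigma$. Each site has finitely many successors, and K\"onig's lemma gives an infinite chain.
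\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
By Lemma~\ref{lem:chain}, it is enough to show that type 1 survives when there is an infinite chain $\sigma=x_0,x_1,\ldots$. Put $s_i=S(x_i)$, so that
\begin{equation}
\label{eq:step}
s_{i+1}-s_i\leq\min\{K,\,T_2(x_i\to x_{i+1})\}.
\end{equation}
We claim that
\begin{equation}
\label{eq:lead}
\tau_2(y)>s_i+K\qquad\text{for all }i\geq0\text{ and }y\in\Vd(x_i).
\end{equation}
Let $z$ be the progenitor of $y$, and let $j$ be the largest index in $\{0,\ldots,i\}$ with $z\in\Vd(x_j)$. Since $x_j$ is quiet,
$$
S(z)+\mathcal{I}_z>s_j+2K.
$$
If $j=i$, the claim follows from \eqref{eq:prog}. If $j<i$, then $z\notin\Vd(x_{j+1})$, so the path from $z$ to $y$ contains the path from $x_{j+1}$ to $x_i$. By \eqref{eq:prog} and \eqref{eq:step},
$$
\tau_2(y)>s_j+2K+T_2(x_{j+1}\to x_i)\geq(s_{j+1}+K)+(s_i-s_{j+1})=s_i+K.
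$$
This proves \eqref{eq:lead}.

Suppose that $x_i$ receives type 1 at time $s_i$, as is the case for $i=0$. Since $s_{i+1}\leq s_i+K$, the subtree $\Vd(x_i)$ is free of type 2 up to time $s_{i+1}$, by \eqref{eq:lead}. Thus $x_i$ has type 1 throughout $[s_i,s_{i+1}]$, and type 1 travels unobstructed to $x_{i+1}$, arriving at time $s_{i+1}$. By induction this holds for every $i$. Finally $s_i\to\infty$, because the sets $\{z:S(z)\leq t\}$ are finite. So type 1 is present at all times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:pk}, $p_2(2)=\PP(\mathrm{Bin}(3,\frac13)\geq2)=\frac{7}{27}$. Hence $(d-1)^2p_2(2)\geq\frac{28}{27}>1$, and Proposition~\ref{prop:crit} applies with $k=\lambda_0=2$.
\end{proof}

\section{The optimal range of $\lambda$}
\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:main} we may assume $\lambda>1$. The first term of the binomial tail in \eqref{eq:pk} is $\binom{2k-1}{k}\lambda^{k-1}(1+\lambda)^{1-2k}$, and each later term is at most $1/\lambda$ times the one before it. By Stirling's formula,
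\begin{equation}
\label{eq:asymp}
(d-1)^kp_k(\lambda)\asymp\frac{1}{\sqrt{k}}\left(\frac{4(d-1)\lambda}{(1+\lambda)^2}\right)^k,
\end{equation}
where the implied constants depend only on $\lambda$. If $1<\lambda<\lambda_c$, this tends to infinity, and Proposition~\ref{prop:crit} applies with $\lambda_0=\lambda$ and $k$ large.

If $\lambda\geq\lambda_c$, then \eqref{eq:asymp} tends to zero. Type 1 can reach a site $y$ at depth $k$ only if
$$
S(y)\leq\tau_2(y)\leq\mathcal{I}_\sigma+T_2(\sigma\to y).
$$
Fix $a>0$. The first clock in the sum $T_2(\sigma\to y)$ exceeds $a$ with probability $e^{-\lambda a}$, and conditioning on this shifts the law of the sum by $a$. Therefore $p_k(\lambda)\geq e^{-\lambda a}\,\PP(S(y)\leq a+T_2(\sigma\to y))$. Summing over $y$,
$$
\PP(\mathcal{I}_\sigma\leq a\text{ and type 1 reaches depth }k)\leq d(d-1)^{k-1}e^{\lambda a}p_k(\lambda),
$$
which tends to zero as $k\to\infty$. Since $a$ is arbitrary, type 1 almost surely reaches only finitely many sites. Each of them receives type 2 in finite time, so type 1 dies out.
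\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} also holds on a Galton--Watson tree with mean offspring $m\in(1,\infty)$, with $\lambda_c=2m-1+2\sqrt{m(m-1)}>1$ and with probabilities averaged over the tree. Replace $d$ by $m$ in \eqref{eq:sum}, in $\rho_0$ and in Lemma~\ref{lem:quiet}. Replace the number of sites $k$ levels below a site by its mean $m^k$. In Lemma~\ref{lem:chain}, condition also on the first $k$ generations, below which the subtrees are independent copies of the whole tree. The case $\lambda\leq1$ follows from Proposition~\ref{prop:crit} with any $\lambda_0\in(1,\lambda_c)$. Thus the bounded degree assumption in \cite[Remark 1.2]{FS} can be weakened to a finite mean. The argument does not cover $m=\infty$.
\end{remark}

\end{document}
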